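\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Symmetric spaces and matrix multiplication]{Local isometric imbeddings and matrix multiplication for the symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least dimension of a Euclidean space which contains an open piece of a symmetric space of noncompact type. We show that if an $m$-dimensional Riemannian metric is induced from a flat space of any signature by a map which can be evaluated in $s$ nonlinear steps, then it is locally induced from Euclidean $\R^{m+2s}$. Using fast matrix multiplication, we imbed an open piece of every irreducible space of dimension $m$ and rank $r$ in dimension $O(m^2r^{-7/4+\varepsilon})$. For $SL(n,\R)/SO(n)$ and the Siegel upper half space this is $O(m^{9/8+\varepsilon})$. We also attach a quartic form to every immersion of the space of positive definite matrices, and prove that $9/8$ is the exact exponent among the immersions for which this form is a sum of fourth powers. For arbitrary immersions the exponent is left between $1$ and $9/8$.
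\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct local isometric imbeddings of the symmetric spaces of noncompact type into Euclidean spaces whose dimension, when the rank is large, is not far above that of the space itself. (See Theorem \ref{thm pos} and Theorem \ref{thm main}.) For a homogeneous Riemannian manifold $M$, we write $N(M)$ for the least $N$ such that some non-empty open subset of $M$ has a smooth isometric immersion into Euclidean $\R^N$. We put $m=\dim M$.

The theorem of Janet and Cartan (\cite{ja}, \cite{ca2}) gives $N(M)\le m(m+1)/2$. For many compact symmetric spaces, S.~Kobayashi \cite{ko} obtained far smaller values by realizing them as orbits of orthogonal representations. For instance, $U(n)/O(n)$ is the set of symmetric unitary matrices, and so lies in dimension $2m$. The problem of determining $N(M)$ for symmetric spaces has been studied by Y.~Agaoka and E.~Kaneda, who derived lower bounds and rigidity theorems from the Gauss equation. (See \cite{ak1}, \cite{ak2}.)

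Orbits are of no use in the noncompact case, because a connected noncompact simple Lie group has no non-trivial orthogonal representation of finite dimension. The real hyperbolic space has $N(M)=2m-1$ (\cite{ca1}), but I know of no comparable bound in the literature for the irreducible spaces of large rank. So we ask how far $N(M)$ for a space such as $SL(n,\R)/SO(n)$ can be brought towards the linear value of its compact dual.

The noncompact spaces do have natural imbeddings into flat spaces of indefinite signature. Theorem \ref{thm key}, on which the rest depends, removes the negative directions from such an imbedding. Its cost is two dimensions for each nonlinear step needed to evaluate the imbedding.

For the space $\Pos_n$ of positive definite matrices of size $n$, the indefinite imbedding is $P\mapsto(P,P^{-1})$. Hence the cost is that of inverting a matrix, which V.~Strassen \cite{st} reduced to that of multiplying matrices. With the bound $9/4$ for the exponent of matrix multiplication (\cite{oa1}) we obtain, for every $\varepsilon>0$,
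\[
N(M)\le C_\varepsilon\, m^2\,r^{-7/4+\varepsilon}
\]
for all irreducible symmetric spaces of noncompact type of dimension $m$ and rank $r$. In the seven classical series other than the Grassmannians, this reads $N(M)\le C_\varepsilon m^{9/8+\varepsilon}$. (See Corollary \ref{cor main}.) The imbeddings are real analytic.

Matrix multiplication is also visible in the Gauss equation of an arbitrary immersion $F$ of $\Pos_n$. That equation says that a certain $4$-linear form is symmetric, and so defines a quartic form $Q_F$. For our imbeddings $Q_F$ is a sum of fourth powers. Conversely, every immersion into $\R^N$ with this property yields an algorithm which multiplies two matrices of size $\lfloor n/3\rfloor$ with at most $N$ products. By the lower bound of \cite{oa2}, the least dimension for immersions of this kind is therefore $m^{9/8+o(1)}$. (See Theorem \ref{thm sharp}.)

This falls short of a full determination of the order of $N(\Pos_n)$. I have not been able to remove the hypothesis on $Q_F$, and for arbitrary immersions we obtain only $m\le N(\Pos_n)\le m^{9/8+o(1)}$.

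We note that the imbeddings are local, and that no lower bound for the size of their domains is claimed.

\section{Straight-line programs}\label{sect prog}

In this section we fix the way of counting nonlinear steps, and recall what is needed about matrix multiplication. All functions are germs of real analytic functions at $0\in\R^m$. We denote by $L_0$ the linear span of $1$ and the coordinates $x_1,\ldots,x_m$.

\begin{defn}\label{def prog}
A program of length $s$ is a sequence of functions
\[
y_j=\eta_j(\varphi_j)\qquad(j=1,\ldots,s),
\]
where $\varphi_j$ belongs to $L_{j-1}=L_0+\R y_1+\cdots+\R y_{j-1}$ and $\eta_j$ is a function of one variable, analytic near $\varphi_j(0)$. The program computes the elements of $L_s$. It is normal if $\varphi_j(0)=0$ and $\eta_j(0)=\eta_j'(0)=0$ for all $j$.
\end{defn}

Thus linear combinations with constant coefficients are free. A vector or a matrix of functions is said to be computed if all its entries are.

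\begin{lem}\label{lem normal}
Every program can be replaced by a normal one with the same spaces $L_0,\ldots,L_s$. In a normal program each $y_j$ vanishes at $0$ together with its differential, and each $\varphi_j$ is a linear combination of $x_1,\ldots,x_m,y_1,\ldots,y_{j-1}$.
\end{lem}

\begin{proof}
Put $a=\varphi_j(0)$ and $\tilde\eta_j(t)=\eta_j(a+t)-\eta_j(a)-\eta_j'(a)t$. The function $\tilde\eta_j(\varphi_j-a)$ differs from $y_j$ by an element of $L_{j-1}$, so we may use it in place of $y_j$. The last assertions follow from the chain rule and from $\varphi_j(0)=0$.
\end{proof}

If $u$ and $v$ have been computed, then $uv=\frac14\{(u+v)^2-(u-v)^2\}$ needs two more steps. If $u(0)\ne0$, then $1/u$ needs one more step.

Let $R(k)$ be the least $R$ for which there is an identity
\begin{equation}\label{eqn rank}
AB=\sum_{j=1}^R a_j(A)\,b_j(B)\,C_j
\end{equation}
for real $k\times k$ matrices $A,B$, with real linear forms $a_j,b_j$ and constant real matrices $C_j$. Let $R_\C(k)$ be the same number over $\C$. Separating real and imaginary parts, we see that
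\[
R_\C(k)\le R(k)\le4R_\C(k).
\]

We quote the following theorem, which says that the exponent of matrix multiplication is $9/4$.

\begin{thm}[OpenAI]\label{thm omega}
\mbox{}
\begin{enumerate}
\item For every $\varepsilon>0$ we have $R_\C(k)=O(k^{9/4+\varepsilon})$. $($\cite{oa1}.$)$
\item For every $k$ we have $R_\C(k)\ge k^{9/4}$. $($\cite{oa2}.$)$
\end{enumerate}
\end{thm}

Statement (2) holds for every $k$ because the exponent is the infimum of $\log R_\C(k)/\log k$ over $k\ge2$. It is used only in Theorem \ref{thm sharp}.

From now on we fix $\tau$ and $\kappa$ such that
\begin{equation}\label{eqn tau}
2\le\tau\le3,\qquad R(k)\le\kappa k^\tau\quad\text{for all }k\ge1 .
\end{equation}
The usual rule for multiplying matrices allows $\tau=3$ and $\kappa=1$. Theorem \ref{thm omega} (1) allows every $\tau$ with $9/4<\tau\le3$.

The next lemma is Strassen's reduction \cite{st}. We include the proof in order to check that all the functions involved are analytic at $0$.

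\begin{lem}\label{lem inverse}
Suppose that the $k\times k$ matrices $A$ and $B$ have been computed.
\begin{enumerate}
\item $AB$ can be computed in at most $2\kappa k^\tau$ further steps.
\item If $A(0)=I$, then $A^{-1}$ can be computed in at most $48\kappa k^\tau$ further steps.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from \eqref{eqn rank}.

For (2), first let $k$ be a power of $2$. We show by induction that $6\kappa k^\tau$ steps suffice. This is clear for $k=1$, since $\kappa\ge1$. For $k>1$ we divide $A$ into blocks of size $k/2$ and put
\[
A=\begin{pmatrix}A_1&A_2\\A_3&A_4\end{pmatrix},\qquad
U=A_1^{-1}A_2,\quad V=A_3A_1^{-1},\quad S=A_4-A_3U .
\]
Then $A_1(0)=S(0)=I$, and
\[
A^{-1}=\begin{pmatrix}A_1^{-1}+US^{-1}V&-US^{-1}\\-S^{-1}V&S^{-1}\end{pmatrix}.
\]
This takes two inversions and six products of size $k/2$. So the number of steps is at most $(2\cdot6+6\cdot2)\kappa(k/2)^\tau\le6\kappa k^\tau$.

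For general $k$ we adjoin an identity block to reach the next power of $2$. This costs a factor at most $2^\tau\le8$.
\end{proof}

\section{The passage from indefinite to Euclidean spaces}\label{sect key}

In this section we turn a program into an isometric imbedding.

Let $E$ be a real vector space of finite dimension with a non-degenerate symmetric bilinear form $\langle\ ,\ \rangle$ of any signature. Let $\iota$ be a smooth map from a neighborhood of $0\in\R^m$ to $E$, such that $\langle d\iota,d\iota\rangle$ is positive definite at $0$. Then $E$ is the orthogonal direct sum of $d\iota_0(\R^m)$ and its orthogonal complement.

The second fundamental form $\alpha_\iota(X,Y)$ at $0$ is the component of the second derivative $d^2\iota_0(X,Y)$ in that complement. Since the form is positive definite on $d\iota_0(\R^m)$, we have
\begin{equation}\label{eqn min}
\langle\alpha_\iota(X,X),\alpha_\iota(X,X)\rangle
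=\min\bigl\{\langle w,w\rangle\ ;\ w\in d^2\iota_0(X,X)+d\iota_0(\R^m)\bigr\}.
\end{equation}

\begin{thm}\label{thm key}
Suppose that $\iota$ is computed by a program of length $s$, and that $g=\langle d\iota,d\iota\rangle$ is positive definite at $0$. Then a neighborhood of $0$, with the metric $g$, has an analytic isometric imbedding $F$ into Euclidean $\R^{m+2s}$.

Moreover $F$ can be chosen so that, for some real linear forms $\ell_1,\ldots,\ell_s$ on $\R^m$,
\begin{equation}\label{eqn second}
|\alpha_F(X,X)|^2=\langle\alpha_\iota(X,X),\alpha_\iota(X,X)\rangle+\sum_{j=1}^s\ell_j(X)^4 .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem normal} we may assume that the program is normal. We put
\[
z=(x_1,\ldots,x_m,y_1,\ldots,y_s),
\]
which is a map into $\R^m\oplus\R^s$. We denote the vectors of this space by $(\xi,v)$. We choose a linear map $T:\R^m\oplus\R^s\to E$ and linear forms $\Phi_j$ on $\R^m\oplus\R^s$ such that
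\[
\iota=\iota(0)+Tz,\qquad\varphi_j=\Phi_j(z).
\]
Let $B$ be the quadratic form $B(\xi,v)=\langle T(\xi,v),T(\xi,v)\rangle$. Then $g=B(dz)$.

Step 1. The choice of two constants.

All the $dy_j$ vanish at $0$. Hence $B(\xi,0)=g_0(\xi,\xi)$, and $B$ is positive definite on $\R^m\oplus0$. Completing the square in $\xi$, we see that $B(\xi,v)+\Lambda|v|^2$ is positive definite when $\Lambda>0$ is large. We fix such a $\Lambda$. Then we fix $\delta>0$ so small that
\[
B'(\xi,v)=B(\xi,v)+\Lambda|v|^2-\delta\sum_{j=1}^s\Phi_j(\xi,v)^2
\]
is still positive definite. Let $S$ be a linear automorphism of $\R^{m+s}$ with $|S(\xi,v)|^2=B'(\xi,v)$.

Step 2. The imbedding.

Since $\eta_j'(0)=0$, the function
\[
\sigma_j(t)=\int_0^t\sqrt{\delta-\Lambda\,\eta_j'(u)^2}\;du
\]
is real analytic near $t=0$. We define
\[
F=\bigl(Sz,\ \sigma_1(\varphi_1),\ldots,\sigma_s(\varphi_s)\bigr)\in\R^{m+s}\oplus\R^s .
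\]
From $dy_j=\eta_j'(\varphi_j)\,d\varphi_j$ we obtain
\[
\{d\sigma_j(\varphi_j)\}^2=\delta\,d\varphi_j^2-\Lambda\,dy_j^2 .
\]
Therefore
\[
|dF|^2=B'(dz)+\delta\sum_jd\varphi_j^2-\Lambda\sum_jdy_j^2=B(dz)=g .
\]
The coordinates $x_i$ are linear functions of $F$, so $F$ is an imbedding.

Step 3. The second fundamental form.

We have $\sigma_j(t)=\sqrt\delta\,t+O(t^3)$. Hence $F$ agrees up to second order at $0$ with $T'z$, where
\[
T'=(S,\sqrt\delta\,\Phi_1,\ldots,\sqrt\delta\,\Phi_s),\qquad
|T'(\xi,v)|^2=B(\xi,v)+\Lambda|v|^2 .
\]
For $X\in\R^m$ we have $dz_0(X)=(X,0)$ and $d^2z_0(X,X)=(0,v)$, with
\[
v_j=\eta_j''(0)\,\Phi_j(X,0)^2 .
\]
Applying \eqref{eqn min} first to $F$ and then to $\iota$, we get
\[
|\alpha_F(X,X)|^2=\min_\xi B(\xi,v)+\Lambda|v|^2
=\langle\alpha_\iota(X,X),\alpha_\iota(X,X)\rangle+\Lambda\sum_jv_j^2 .
\]
This is \eqref{eqn second} with $\ell_j(X)=\{\Lambda\,\eta_j''(0)^2\}^{1/4}\Phi_j(X,0)$.
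\end{proof}

\begin{rem}
The integral $\sigma_j$ completes $\sqrt\Lambda\,\eta_j$ to a plane curve of constant speed. This is the classical device which produces the tractrix and the local immersions of hyperbolic space. Here we use it once for every step of the program.
\end{rem}

\section{The space of positive definite matrices}\label{sect pos}

Let $\Sym_n$ be the space of real symmetric matrices of size $n$, and let $\Pos_n\subset\Sym_n$ be the cone of positive definite ones. Its dimension is $m=n(n+1)/2$. It carries the metric
\[
g=\tr(P^{-1}dP\,P^{-1}dP),
\]
which is invariant under the transitive action $P\mapsto hP\,{}^t\!h$ of $GL(n,\R)$. With this metric $\Pos_n$ is the Riemannian product of a line and $SL(n,\R)/SO(n)$.

We give $E=\Sym_n\oplus\Sym_n$ the quadratic form $(U,V)\mapsto-\tr(UV)$, of signature $(m,m)$. Since $d(P^{-1})=-P^{-1}dP\,P^{-1}$, the map
\begin{equation}\label{eqn iota}
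\iota:\Pos_n\longrightarrow E,\qquad\iota(P)=(P,P^{-1})
\end{equation}
is isometric.

\begin{thm}\label{thm pos}
Under \eqref{eqn tau}, a neighborhood of $I$ in $\Pos_n$ has an analytic isometric imbedding into a Euclidean space of dimension at most
\[
\frac{n(n+1)}2+96\,\kappa\,n^\tau .
\]
In particular $N(\Pos_n)=O(n^{9/4+\varepsilon})=O(m^{9/8+\varepsilon})$ for every $\varepsilon>0$.
\end{thm}

\begin{proof}
We take the entries of $P-I$ on and above the diagonal as coordinates. By Lemma \ref{lem inverse}, the map $\iota$ is computed by a program of length at most $48\kappa n^\tau$. Theorem \ref{thm key} now gives the first statement, and Theorem \ref{thm omega} (1) gives the second.
\end{proof}

\section{The Gauss equation and a quartic form}\label{sect gauss}

In this section we go in the opposite direction, from immersions to algorithms. For $X,Y\in\Sym_n$ we write $X\circ Y=(XY+YX)/2$.

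\begin{lem}\label{lem alpha}
At $P=I$, the second fundamental form of the map \eqref{eqn iota} is $\alpha_\iota(X,Y)=(X\circ Y,\,X\circ Y)$. Hence
\[
\langle\alpha_\iota(X,Y),\alpha_\iota(Z,W)\rangle=-\tr\{(X\circ Y)(Z\circ W)\}.
\]
\end{lem}

\begin{proof}
We have $(I+X)^{-1}=I-X+X^2-\cdots$. So the tangent space consists of the vectors $(X,-X)$, and its orthogonal complement consists of the vectors $(Z,Z)$. The second derivative is
\[
(0,\,2X\circ Y)=(X\circ Y,\,X\circ Y)-(X\circ Y,\,-X\circ Y),
\]
and the first term on the right is its normal component.
\end{proof}

Let $F$ be any smooth isometric immersion of a neighborhood of $I\in\Pos_n$ into Euclidean $\R^N$, with second fundamental form $\alpha_F$ at $I$.

\begin{defn}\label{def quartic}
The quartic form of $F$ is
\[
Q_F(X)=|\alpha_F(X,X)|^2+\tr(X^4)\qquad(X\in\Sym_n).
\]
We call $F$ separable if $Q_F$ is a sum of fourth powers of real linear forms, with no restriction on the number of terms. We denote by $N_{\rm sep}(n)$ the least $N$ for which a separable $F$ exists.
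\end{defn}

We define the symmetric bilinear map
\[
\beta(X,Y)=\bigl(\alpha_F(X,Y),\ X\circ Y\bigr).
\]
Its target is the orthogonal sum of the normal space of $F$ at $I$ and the space $\Sym_n$ with the inner product $\tr(UV)$. This is a Euclidean space of dimension $(N-m)+m=N$.

\begin{lem}\label{lem flat}
The $4$-linear form $\beta(X,Y)\cdot\beta(Z,W)$ is symmetric in all four arguments, and it is the polarization of $Q_F$.
\end{lem}

\begin{proof}
The Gauss equation holds in flat spaces of every signature. Since $F$ and $\iota$ induce the same metric, it gives
\begin{align*}
&\alpha_F(X,Y)\cdot\alpha_F(Z,W)-\alpha_F(X,W)\cdot\alpha_F(Z,Y)\\
&\qquad=\langle\alpha_\iota(X,Y),\alpha_\iota(Z,W)\rangle-\langle\alpha_\iota(X,W),\alpha_\iota(Z,Y)\rangle .
\end{align*}
By Lemma \ref{lem alpha}, this says that $\beta(X,Y)\cdot\beta(Z,W)$ does not change when $Y$ and $W$ are interchanged. The form is also symmetric in $X,Y$ and in $Z,W$. These three transpositions generate the symmetric group of degree $4$. Finally $|\beta(X,X)|^2=Q_F(X)$.
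\end{proof}

Thus $\beta$ is a flat bilinear form. Cancelling the curvature by an auxiliary second fundamental form is the method of Cartan \cite{ca1} and J.~D.~Moore \cite{mo}.

\begin{thm}\label{thm sharp}
For $n\ge3$ we have, under \eqref{eqn tau},
\[
R(\lfloor n/3\rfloor)\le N_{\rm sep}(n)\le\frac{n(n+1)}2+96\,\kappa\,n^\tau .
\]
Consequently $N_{\rm sep}(n)=n^{9/4+o(1)}=m^{9/8+o(1)}$.
\end{thm}

\begin{proof}
By \eqref{eqn second} and Lemma \ref{lem alpha}, the imbedding constructed in Theorem \ref{thm pos} has $Q_F=\sum_j\ell_j^4$. So it is separable, and the upper bound follows.

Conversely, let $F$ be an immersion into $\R^N$ with $Q_F=\sum_j\ell_j^4$. We regard $\beta$ as a linear map on the symmetric square $S^2(\Sym_n)$. On the same space we define linear forms $q_j$, whose value on the symmetric product of $X$ and $Y$ is $\ell_j(X)\ell_j(Y)$. By Lemma \ref{lem flat} and the uniqueness of polarization,
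\[
\beta(X,Y)\cdot\beta(Z,W)=\sum_j\ell_j(X)\ell_j(Y)\ell_j(Z)\ell_j(W).
\]
Hence $|\beta(u)|^2=\sum_jq_j(u)^2$ for all $u\in S^2(\Sym_n)$.

Both sides are sums of real squares, so $\ker\beta$ is the common kernel of the $q_j$. Therefore the $q_j$ span the annihilator of $\ker\beta$. This space has dimension $\rho=\operatorname{rank}\beta\le N$. It contains all the components of $\beta$, and in particular the entries of $X\circ Y$. After renumbering we may assume that $q_1,\ldots,q_\rho$ form a basis of it. Then there are constant matrices $C_j$ with
\begin{equation}\label{eqn square}
X^2=\sum_{j=1}^\rho\ell_j(X)^2\,C_j\qquad(X\in\Sym_n).
\end{equation}

Put $k=\lfloor n/3\rfloor$. For $k\times k$ matrices $A,B$ we take
\[
X=\begin{pmatrix}0&A&0\\{}^t\!A&0&B\\0&{}^t\!B&0\end{pmatrix},
\]
bordered by zeros to size $n$. The $(1,3)$ block of $X^2$ is $AB$. We write $\ell_j(X)=a_j(A)+b_j(B)$, and let $C_j'$ be the $(1,3)$ block of $C_j$. The terms of \eqref{eqn square} which are bilinear in $A$ and $B$ give
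\[
AB=\sum_{j=1}^\rho2\,a_j(A)\,b_j(B)\,C_j' .
\]
So $R(k)\le\rho\le N$. The last statement follows from the two parts of Theorem \ref{thm omega}.
\end{proof}

\begin{rem}
For every $F$, Lemma \ref{lem flat} shows that $Q_F$ defines a positive semidefinite form on $S^2(\Sym_n)$. For quartic forms in four or more variables, this condition is weaker than being a sum of fourth powers. $($This is the dual form of Hilbert's theorem on sums of squares. See \cite{re}.$)$ For this reason the above proof does not apply to arbitrary immersions.
\end{rem}

\section{Examples of programs}\label{sect exam}

We give three examples of the use of Theorem \ref{thm key}. The last one is needed in the next section.

\begin{exmp}
The real hyperbolic space is imbedded in Minkowski space by $\iota(x)=(x,\sqrt{1+|x|^2})$. This map is computed by
\[
y_j=x_j^2\quad(1\le j\le m),\qquad y_{m+1}=\sqrt{1+y_1+\cdots+y_m}.
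\]
So Theorem \ref{thm key} gives the dimension $3m+2$, which has the same order as the true value $2m-1$.
\end{exmp}

\begin{exmp}
If we multiply matrices by the usual rule, Theorem \ref{thm pos} gives $N(\Pos_n)=O(n^3)=O(m^{3/2})$. This bound does not depend on Theorem \ref{thm omega}.
\end{exmp}

\begin{exmp}\label{exmp grass}
Let $\mathbb F$ be $\R$, $\C$ or $\HH$, let $d=\dim_\R\mathbb F$, and let $1\le p\le q$. We put $J=\operatorname{diag}(I_p,-I_q)$, and let $U(p,q;\mathbb F)$ be the group of matrices $h$ with $h^*Jh=J$. We consider the noncompact Grassmannian
\[
M=U(p,q;\mathbb F)/\bigl(U(p;\mathbb F)\times U(q;\mathbb F)\bigr),
\]
of dimension $m=dpq$ and rank $r=p$.

A point of $M$ is the column space of a matrix
\[
X=\begin{pmatrix}I_p\\Z\end{pmatrix},
\]
where $Z$ has size $q\times p$ and $X^*JX=I_p-Z^*Z$ is positive definite. We take the real components of the entries of $Z$ as coordinates, and put
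\[
P=2X(X^*JX)^{-1}X^*-J .
\]
This matrix depends only on the column space of $X$, and it is $I$ at $Z=0$. Since $hJh^*=J$, replacing $X$ by $hX$ replaces $P$ by $hPh^*$. Hence $P$ is the map $h\mapsto hh^*$, and $P^{-1}=JPJ$. The invariant metric is therefore
\[
g=\operatorname{Re}\tr(P^{-1}dP\,P^{-1}dP)=-\operatorname{Re}\tr(dP\,J\,dP\,J).
\]
So $g$ is induced by $P$ from a non-degenerate quadratic form on the space of Hermitian matrices.

To compute $P$, we add zero rows to $Z$ and cut it into $b=\lceil q/p\rceil$ blocks of size $p\times p$. We regard each block as a real matrix of size $dp$. Then $Z^*Z$ takes $b$ products of blocks, and $D=(I_p-Z^*Z)^{-1}$ takes one inversion. The matrices $ZD$ and $ZDZ^*$ take $b$ and $b^2$ more products.

The entries of $P$ are linear combinations of $1$ and the real components of $D$, $ZD$ and $ZDZ^*$. By Lemma \ref{lem inverse}, $P$ is computed in
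\[
O(\kappa b^2p^\tau)=O(\kappa q^2p^{\tau-2})
\]
steps, with an absolute implied constant. We also have $m\le4q^2p^{\tau-2}$ and $q^2p^{\tau-2}\le m^2r^{\tau-4}$. So Theorem \ref{thm key} gives an analytic local isometric imbedding in dimension
\[
O(\kappa\,m^2r^{\tau-4}).
\]
\end{exmp}

\section{Symmetric spaces of noncompact type}\label{sect main}

In this section we collect the bounds for all the irreducible spaces. For the standard facts and the classification, we refer to \cite{he}.

Let $M=G/K$ be an irreducible symmetric space of noncompact type. Suppose that $G$ is realized as a closed subgroup of $GL(k,\R)$ which is stable under transposition, with $K=G\cap O(k)$. Then $hK\mapsto h\,{}^t\!h$ is an equivariant imbedding of $M$ into $\Pos_k$.

The metric which it induces on $M$ is invariant. Since $M$ is irreducible, this metric is a constant multiple of the given one. A constant factor is removed by a dilation of the Euclidean space. So Theorem \ref{thm pos} gives the following lemma.

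\begin{lem}\label{lem rep}
In the above situation, an open subset of $M$ has an analytic isometric imbedding into a Euclidean space of dimension at most $97\,\kappa\,k^\tau$.
\end{lem}

Apart from finitely many exceptional spaces and the Grassmannians of Example \ref{exmp grass}, $M$ belongs to one of the following seven series. The last column gives the real dimension $k$ of the defining representation.
\[
\begin{array}{l|c|c|c}
\quad M&m&r&k\\\hline
SL(n,\R)/SO(n)&(n-1)(n+2)/2&n-1&n\\
SL(n,\C)/SU(n)&n^2-1&n-1&2n\\
SL(n,\HH)/Sp(n)&(n-1)(2n+1)&n-1&4n\\
Sp(2n,\R)/U(n)&n(n+1)&n&2n\\
Sp(2n,\C)/Sp(n)&n(2n+1)&n&4n\\
SO(n,\C)/SO(n)&n(n-1)/2&\lfloor n/2\rfloor&2n\\
SO^*(2n)/U(n)&n(n-1)&\lfloor n/2\rfloor&4n
\end{array}
\]

\begin{thm}\label{thm main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $M$ be an irreducible symmetric space of noncompact type, of dimension $m$ and rank $r$. Then every point of $M$ has a neighborhood with an analytic isometric imbedding into a Euclidean space of dimension at most
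\[
C_\varepsilon\,m^2\,r^{-7/4+\varepsilon}.
\]
\end{thm}

\begin{proof}
We may assume $\varepsilon\le3/4$, and we take $\tau=9/4+\varepsilon$ in \eqref{eqn tau}. By homogeneity it is enough to treat one point.

The Grassmannians are covered by Example \ref{exmp grass}.

In the seven series of the table we have $n\ge2$, $k\le4n$, $r\le n$ and $m\ge n^2/4$. Since $\tau<4$, it follows that
\[
k^\tau\le64\,n^4\,n^{\tau-4}\le1024\,m^2\,r^{\tau-4},
\]
and Lemma \ref{lem rep} applies.

For the finitely many exceptional spaces, we apply Lemma \ref{lem rep} to the adjoint representation and enlarge $C_\varepsilon$.
\end{proof}

In the seven series, and for the Grassmannians with $q/p$ bounded, the ratio $m/r^2$ is bounded. So we obtain the following.

\begin{cor}\label{cor main}
Let $M$ run through one of the seven series of the table, or through noncompact Grassmannians with $q/p$ bounded. Then for every $\varepsilon>0$ we have
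\[
N(M)=O\bigl((\dim M)^{9/8+\varepsilon}\bigr).
\]
\end{cor}

\end{document}
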